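\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,paralist}
\usepackage[colorlinks,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\R}{\mathbb R}

\numberwithin{equation}{section}

\title{A First-Passage Proof of the Gumbel Limit\\ for the Maximum of the Airy$_1$ Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Chen and Pu that the maximum of the Airy$_1$ process on $[0,N]$ has Gumbel fluctuations. The starting point is the Fredholm determinant of Quastel and Remenik. We stop the Brownian motion in its kernel at the barrier and take the passage time as the new variable of integration. The kernel then becomes a small convolution kernel plus a boundary term. Its trace produces the Gumbel law, and a single pointwise bound disposes of all higher traces.
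\end{abstract}

\section{Introduction}

\subsection{The limit law of the maximum}
The Airy$_1$ process $\mathcal A_1$ was found by Sasamoto~\cite{Sas05}. It describes the height fluctuations of Kardar--Parisi--Zhang growth from a flat substrate. It is stationary and has a continuous version~\cite{QR13}, for which we set
\[
  \mathcal M_N:=\max_{0\le x\le N}\mathcal A_1(x),\qquad N>0.
\]
With the constants
\[
  \kappa:=\frac{4\sqrt2}{3},\qquad \gamma:=\kappa^{-2/3}=\frac12\left(\frac32\right)^{2/3},
\]
one has $\mathcal M_N\sim\gamma(\log N)^{2/3}$ almost surely, by a result of Pu~\cite{Pu25}; see also Basu and Bhattacharjee~\cite{BB24}. Chen and Pu~\cite{CP26} recently identified the fluctuations. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{CP26}}]\label{thm:gumbel}
  For real $N>1$, let
  \[
    a_N=\gamma(\log N)^{2/3}
    +\frac{\gamma}{9}\,\frac{\log\log N+\log\!\left(\frac{3}{2\pi^3}\right)}{(\log N)^{1/3}},
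    \qquad
    b_N=\frac{2\gamma}{3}(\log N)^{-1/3}.
  \]
  For each $z\in\R$,
  \[
    \lim_{N\to\infty}\Pp\left\{\frac{\mathcal M_N-a_N}{b_N}\le z\right\}=e^{-e^{-z}}.
  \]
\end{theorem}

We know of two earlier proofs. Both start, as ours does, from the determinant formulas of Quastel and Remenik~\cite{QR13}. Chen and Pu cut $[0,N]$ into blocks. They control the dependence between blocks by a two-interval determinant, association, a modulus of continuity, covariance decay and strong mixing.

The second proof, sketched in~\cite[Remark 5.3]{CP26}, tracks the dependence on the level through the work of Ferrari and Liu~\cite{FL24} on the persistence exponent. That work expands the logarithm of the determinant in traces of powers of the kernel. It splits the kernel into seven operators, sorts the resulting words into classes, and treats each class with its own weighted Hilbert--Schmidt estimates.

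\subsection{An estimate for intervals of every length}
Following the notation of~\cite{CP26}, let
\begin{equation}\label{eq:rho}
  \rho(M):=\frac{(2M)^{1/4}}{\sqrt\pi}\,e^{-\kappa M^{3/2}},\qquad M>0.
\end{equation}
The classical Airy asymptotics give $-2\Ai'(2M)\sim\rho(M)$ as $M\to\infty$. We deduce the theorem from the following bound, which imposes no relation between the level and the length.

\begin{proposition}\label{prop:uniform}
  There are absolute constants $C,M_0>0$ such that, for all $M\ge M_0$ and all $N>0$,
  \[
    \bigl|\log\Pp\{\mathcal M_N\le M\}-2N\Ai'(2M)\bigr|
    \le C\left(\frac{\rho(M)}{M}+N\rho(M)^2\right).
  \]
\end{proposition}

At the level $M=a_N+b_Nz$ we have $N\rho(M)\to e^{-z}$, so the right side tends to zero and Theorem~\ref{thm:gumbel} follows.

\subsection{From heights to passage times}
The formula of~\cite{QR13} reads $\Pp\{\mathcal M_N\le M\}=\det(I-K)$. Here $K(x,y)$ is an expectation over the Brownian paths that start at height $x$ and reach a barrier by time $N$. In the height variables, it is hard to see how the traces of the powers of $K$ depend on $N$.

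By the strong Markov property, $K$ is a product of two kernels, joined at the space-time point where the path is first on or above the barrier. Multiplying the factors in the opposite order leaves the traces unchanged and gives a kernel $L$ indexed by these points. After conjugation by $e^{2Mt}$, and apart from a small boundary term, $L(s,t)$ is a function of the time difference $s-t$ on $[0,N]^2$. This function equals $-2\Ai'(2M)$ at zero and is bounded by $C\rho(M)e^{-|s-t|/6}$. Hence the first trace is close to $-2N\Ai'(2M)$, and the $n$th trace is at most $(N+1)(C\rho(M))^n$ in absolute value.

\subsection{Contribution and earlier work}
Theorem~\ref{thm:gumbel} belongs to Chen and Pu, and an estimate of the type in Proposition~\ref{prop:uniform} is implicit in~\cite{FL24}. From Ferrari and Liu we take the trace expansion and the device of completing a half-line integral to the whole line. The leading term $-2N\Ai'(2M)$ of the first trace appears in~\cite[Proposition 2.5]{FL24}.

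Writing such kernels through Brownian hitting times is an idea of Quastel and Remenik~\cite{QR19} and of Matetski, Quastel and Remenik~\cite{MQR21}. Rahman~\cite{Rah26} has a related representation of the KPZ fixed point kernel as an integral of rank-one kernels. The use of traces to analyze a convolution kernel on a long interval goes back to Kac~\cite{Kac54}.

The simplification comes from two further steps.
\begin{enumerate}[(i)]
  \item We compute the traces in the passage-time variable (Lemma~\ref{lem:passage}). There the kernel does not depend on $N$, which enters only as the endpoint of the domain.
  \item We show that this kernel is close to a convolution kernel with small $L^1$ norm (Lemmas~\ref{lem:split} and~\ref{lem:airy}). This replaces both the dependence estimates of~\cite{CP26} and the word expansion of~\cite{FL24}.
\end{enumerate}
No result of~\cite{CP26} or~\cite{FL24} is used. Beyond textbook facts about Brownian motion and the Airy function, we need only the two identities of~\cite{QR13} stated in~\eqref{eq:heat} and~\eqref{eq:QR}. The earlier arguments do give other information that we do not pursue, namely bounds on joint exceedances in~\cite{CP26} and the exact persistence exponent in~\cite{FL24}.

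Section~\ref{sec:passage} carries out the change of variable, and Section~\ref{sec:traces} proves Proposition~\ref{prop:uniform}. Section~\ref{sec:pf} checks the normalization. The appendix contains the one Airy inequality that we need.

\section{The determinant in the passage-time variable}\label{sec:passage}

Fix $M\ge1$ and $N>0$, and abbreviate $A:=2M$ and $\rho:=\rho(M)$. The letter $C$ denotes absolute constants, while $C_N$ may depend on $N$. Recall from~\cite[Section 10.4]{AS64} that $\Ai$ is bounded on $\R$, is positive and decreasing on $[0,\infty)$, solves $\Ai''(x)=x\Ai(x)$, and satisfies
\begin{equation}\label{eq:asymp}
  \Ai(x)\sim\frac{x^{-1/4}}{2\sqrt\pi}e^{-\frac23x^{3/2}},\qquad
  -\Ai'(x)\sim\frac{x^{1/4}}{2\sqrt\pi}e^{-\frac23x^{3/2}}\qquad(x\to\infty).
\end{equation}
In this notation, $\rho=\pi^{-1/2}A^{1/4}e^{-\frac23A^{3/2}}$.

\subsection{The Fredholm series}
Under $\Pp_x$, let $B$ be a Brownian motion started at $x$ with variance $2t$ at time $t$. Its increments have density $p_t(y)=(4\pi t)^{-1/2}e^{-y^2/(4t)}$. Define
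\[
  \tau:=\inf\{t\ge0:B(t)\ge0\},\qquad
  g_s(x):=e^{-\frac23s^3-sx}\Ai(x+s^2)\quad(s,x\in\R).
\]
A prime on $p_t$ or $g_s$ denotes the derivative in the space variable. To justify interchanges of limits and integrals, and for no other purpose, we use the crude bound
\begin{equation}\label{eq:crude}
  |g_s(x)|\le C_Ne^{-Nx},\qquad 0\le s\le N,\quad x\in\R.
\end{equation}
It holds for $x\le0$ because $\Ai$ is bounded, and for $x\ge0$ because $0\le g_s(x)\le\Ai(x)$ there.

The first identity that we quote is~\cite[Proposition 1.2]{QR13}:
\begin{equation}\label{eq:heat}
  \int_\R p_t(y-x)\,g_s(y)\,dy=g_{s-t}(x),\qquad s\ge0,\quad t>0,\quad x\in\R.
\end{equation}
It is stated there for all $s,t>0$, and~\eqref{eq:crude} allows us to let $s\downarrow0$.

The second is the continuum statistics formula~\cite[Theorem 4 and (1.15)]{QR13}. For the constant barrier $M$ on $[0,N]$, with both variables of the kernel translated by $M$, it says that
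\begin{equation}\label{eq:QR}
  \Pp\{\mathcal M_N\le M\}=\det(I-K)
  =\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{\R^n}\det[K(x_i,x_j)]_{i,j=1}^n\,d\mathbf x,
\end{equation}
where
\begin{equation}\label{eq:K}
  K(x,y):=\Ai(A+x+y)-\Ee_x\bigl[g_N(A+B(N)+y);\ \tau>N\bigr].
\end{equation}
Here we have used that $\{\max_{[0,N]}B\le0\}$ and $\{\tau>N\}$ differ by a null set. The kernel has a trace-class conjugate, and the determinant is given by its Fredholm series; see~\cite[Remark 1.1 and the comment after (1.15)]{QR13}.

We work only with this series and with the cyclic integrals, or traces,
\[
  T_n:=\int_{\R^n}K(x_1,x_2)K(x_2,x_3)\cdots K(x_n,x_1)\,d\mathbf x,\qquad n\ge1.
\]
They are linked by the classical trace expansion, which we recall in the form needed here.

\begin{lemma}\label{lem:cycles}
  If every integral $T_n$ converges absolutely and $\sum_{n\ge1}|T_n|/n<\infty$, then
  \[
    \det(I-K)=\exp\Bigl\{-\sum_{n\ge1}\frac{T_n}{n}\Bigr\}.
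  \]
\end{lemma}

\begin{proof}
  Expand each determinant in~\eqref{eq:QR} over permutations. There are $n!/\prod_jj^{m_j}m_j!$ permutations with $m_j$ cycles of length $j$ for every $j$. Each contributes $\prod_j(-T_j)^{m_j}/n!$ to the series. The series is therefore the sum of $\prod_j(-T_j/j)^{m_j}/m_j!$ over all finitely supported sequences $(m_j)$ of nonnegative integers. This sum converges absolutely to the stated exponential.
\end{proof}

\subsection{Stopping at the barrier}
Let $J:=(-\infty,N]$ and $t^\pm:=\max\{\pm t,0\}$. A number $t\in J$ labels the space-time point $(t^+,t^-)$. Thus $t>0$ stands for reaching the barrier at time $t$, and $t\le0$ stands for starting at height $|t|$ above it. For $t\in J$, define a function $f_t$ and a positive measure $\mu_t$ on $\R$ by
\[
  f_t(y):=g_{t^+}(A+t^-+y),\qquad
  \mu_t(dx):=
  \begin{cases}
    \delta_{-t}(dx),&t\le0,\\[1mm]
    2p_t'(x)\mathbf 1_{\{x<0\}}\,dx,&t>0.
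  \end{cases}
\]
The new kernel is
\begin{equation}\label{eq:L}
  L(s,t):=e^{A(s^+-t^+)}\int_\R f_s(y)\,\mu_t(dy),\qquad s,t\in J.
\end{equation}

\begin{lemma}\label{lem:passage}
  For every $n\ge1$, the integral $T_n$ converges absolutely, and
  \[
    T_n=\int_{J^n}L(t_1,t_2)L(t_2,t_3)\cdots L(t_n,t_1)\,d\mathbf t.
  \]
\end{lemma}

\begin{proof}
  \textbf{Step~1}. We factor $K$. Taking $s=t=N$ in~\eqref{eq:heat} shows that the first term of~\eqref{eq:K} equals $\Ee_x[g_N(A+B(N)+y)]$. Consequently,
  \[
    K(x,y)=\Ee_x\bigl[g_N(A+B(N)+y);\ \tau\le N\bigr]
    =\Ee_x\bigl[g_\tau(A+B(\tau)+y);\ \tau\le N\bigr].
  \]
  The second equality is the strong Markov property, combined with~\eqref{eq:heat} for $s=N$ and $t=N-\tau$.

  Let $\sigma:=\tau-B(\tau)$. If $x\ge0$, then $\tau=0$ and $\sigma=-x$. If $x<0$, then $B(\tau)=0$, and $\sigma=\tau$ has the first-passage density $|x|t^{-1}p_t(x)=2p_t'(x)$ on $t>0$. In both cases $(\tau,B(\tau))=(\sigma^+,\sigma^-)$. It follows that
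  \begin{equation}\label{eq:factor}
    K(x,y)=\int_Jf_t(y)\,\Pp_x\{\sigma\in dt\},\qquad
    \Pp_x\{\sigma\in dt\}\,dx=\mu_t(dx)\,dt,
  \end{equation}
  the latter as measures on $J\times\R$.

  \medskip
  \noindent\textbf{Step~2}. We exchange the order of integration. With indices taken modulo $n$, consider
  \begin{equation}\label{eq:double}
    \int_{(J\times\R)^n}\ \prod_{i=1}^nf_{t_i}(x_{i+1})\ \prod_{i=1}^n\mu_{t_i}(dx_i)\,dt_i.
  \end{equation}
  By~\eqref{eq:crude}, $|f_t(y)|\le C_Ne^{-Ny}$ for all $t\in J$ and $y\in\R$. So the integral of the absolute value in~\eqref{eq:double} is at most
  \[
    \left(C_N\int_\R e^{-Nx}\,\Pp_x\{\tau\le N\}\,dx\right)^n.
  \]
  This is finite, since $\Pp_x\{\tau\le N\}\le e^{-x^2/(4N)}$ for $x<0$, and Fubini's theorem applies. Integrating first over the $t_i$ and using~\eqref{eq:factor}, we find that~\eqref{eq:double} equals $T_n$ and that $T_n$ converges absolutely. Integrating first over the $x_i$ gives instead
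  \[
    \int_{J^n}\prod_{i=1}^n\left(\int_\R f_{t_i}\,d\mu_{t_{i+1}}\right)d\mathbf t.
  \]
  This is the asserted integral, because the exponential factors in~\eqref{eq:L} cancel around the cycle.
\end{proof}

\section{Trace estimates over a long interval}\label{sec:traces}

\subsection{The convolution term and the boundary term}
The kernel $L$ can be computed up to an error that is concentrated near $t=0$. The error is measured by
\[
  \eta(t):=
  \begin{cases}
    \Ai(A-t),&t\le0,\\[1mm]
    \Ai(A)\,(\pi t)^{-1/2}e^{-At},&t>0.
  \end{cases}
\]
For $x\ge A$ we have $\Ai(x)\le\Ai''(x)/A$. Together with~\eqref{eq:asymp}, this yields
\begin{equation}\label{eq:eta}
  \int_\R\eta(t)\,dt\le\frac{-\Ai'(A)}{A}+\frac{\Ai(A)}{\sqrt A}\le\frac{C\rho}{M}.
\end{equation}

\begin{lemma}\label{lem:split}
  For all $s,t\in J$,
  \[
    L(s,t)=-2e^{A(s^+-t)}g_{s^+-t}'(A+s^-)\,\mathbf 1_{\{t>0\}}+E(s,t),
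    \qquad\text{with}\quad 0\le E(s,t)\le\eta(t).
  \]
\end{lemma}

\begin{proof}
  Since $\Ai$ is positive and decreasing on $[0,\infty)$, the definition of $g_{s^+}$ gives
  \begin{equation}\label{eq:above}
    0\le e^{As^+}f_s(y)\le\Ai(A+y),\qquad y\ge0.
  \end{equation}
  If $t\le0$, then $L(s,t)=e^{As^+}f_s(-t)$, and~\eqref{eq:above} is the claim.

  Let $t>0$. Differentiating~\eqref{eq:heat} in $x$, with $s^+$ in place of $s$, and setting $x=A+s^-$, we get
  \[
    \int_\R f_s(y)\,2p_t'(y)\,dy=-2g_{s^+-t}'(A+s^-).
  \]
  The integral in~\eqref{eq:L} is the part of this one over $y<0$. Hence
  \[
    E(s,t)=e^{-At}\int_0^\infty e^{As^+}f_s(y)\bigl(-2p_t'(y)\bigr)\,dy.
  \]
  On $(0,\infty)$ the function $-2p_t'$ is positive, with integral $2p_t(0)=(\pi t)^{-1/2}$. Now~\eqref{eq:above} gives $0\le E(s,t)\le\eta(t)$.
\end{proof}

\subsection{Proof of the uniform estimate}
\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
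  \textbf{Step~1}. We evaluate the first trace. For $s=t>0$, the main term in Lemma~\ref{lem:split} is the constant $-2g_0'(A)=-2\Ai'(A)$. By Lemma~\ref{lem:passage} and~\eqref{eq:eta},
  \begin{equation}\label{eq:T1}
    0\le T_1+2N\Ai'(A)=\int_JE(t,t)\,dt\le\frac{C\rho}{M}.
  \end{equation}

  \medskip
  \noindent\textbf{Step~2}. We bound the higher traces. Apply Lemma~\ref{lem:airy}, with $r=s^+-t$ and $x=A+s^-$, to the main term in Lemma~\ref{lem:split}. The result is
  \[
    |L(s,t)|\le C\rho\,e^{-|s^+-t|/6}\,\mathbf 1_{\{t>0\}}+\eta(t),\qquad s,t\in J.
  \]
  In view of~\eqref{eq:eta}, there is thus an absolute constant $C_0$ such that
  \[
    \sup_{s\in J}\int_J|L(s,t)|\,dt\le C_0\rho,\qquad
    \int_J\sup_{s\in J}|L(s,t)|\,dt\le(N+1)C_0\rho.
  \]
  In the formula of Lemma~\ref{lem:passage}, bound the last factor by $\sup_s|L(s,t_1)|$. Then integrate over $t_n,t_{n-1},\dots,t_2$ using the first inequality, and over $t_1$ using the second. This gives
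  \begin{equation}\label{eq:Tn}
    |T_n|\le(N+1)(C_0\rho)^n,\qquad n\ge2.
  \end{equation}

  \medskip
  \noindent\textbf{Step~3}. We sum the series. Take $M_0\ge1$ so large that $C_0\rho(M)\le1/2$ and $\rho(M)\le1/M$ for all $M\ge M_0$. For such $M$, Lemma~\ref{lem:cycles} applies by~\eqref{eq:Tn}. With~\eqref{eq:QR}, it yields
  \[
    \bigl|\log\Pp\{\mathcal M_N\le M\}+T_1\bigr|
    \le\sum_{n\ge2}\frac{|T_n|}{n}
    \le(N+1)(C_0\rho)^2
    \le C_0^2\left(\frac{\rho}{M}+N\rho^2\right).
  \]
  The proposition follows from this and~\eqref{eq:T1}.
\end{proof}

\section{Proof of Theorem~\ref{thm:gumbel}}\label{sec:pf}

It remains to evaluate $\rho$ at the level $u_N:=a_N+b_Nz$.

\begin{proof}[Proof of Theorem~\ref{thm:gumbel}]
  Fix $z\in\R$, and let
  \[
    \ell:=\log N,\qquad \theta:=z+\frac16\log\frac{3\ell}{2\pi^3}.
  \]
  The definitions of $a_N$ and $b_N$ say exactly that $u_N=\gamma\ell^{2/3}\bigl(1+\frac{2\theta}{3\ell}\bigr)$. Since $\kappa\gamma^{3/2}=1$ and $\theta^2/\ell\to0$ as $N\to\infty$,
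  \[
    \kappa u_N^{3/2}=\ell+\theta+o(1),\qquad
    \frac{(2u_N)^{1/4}}{\sqrt\pi}\sim\left(\frac{3\ell}{2\pi^3}\right)^{1/6}=e^{\theta-z}.
  \]
  Inserting these in~\eqref{eq:rho} gives $N\rho(u_N)\to e^{-z}$. By~\eqref{eq:asymp}, we then have $2N\Ai'(2u_N)\to-e^{-z}$, while $\rho(u_N)/u_N$ and $N\rho(u_N)^2$ tend to zero. Proposition~\ref{prop:uniform} with $M=u_N$ now shows that
  \[
    \log\Pp\{\mathcal M_N\le a_N+b_Nz\}\longrightarrow-e^{-z}
  \]
  as $N\to\infty$ through real values.
\end{proof}

\appendix
\section{An auxiliary Airy estimate}\label{sec:airy}

\begin{lemma}\label{lem:airy}
  There is an absolute constant $C$ such that, for all $M\ge1$, $x\ge A=2M$ and $r\in\R$,
  \[
    e^{Ar}|g_r'(x)|\le C\rho(M)\,e^{-|r|/6}.
  \]
\end{lemma}

\begin{proof}
  Let $R:=\sqrt{x+r^2}$, so that $R\ge\max\{1,|r|\}$ and
  \[
    g_r'(x)=e^{-\frac23r^3-rx}\bigl(\Ai'(R^2)-r\Ai(R^2)\bigr).
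  \]
  By~\eqref{eq:asymp},
  \begin{equation}\label{eq:majorant}
    e^{Ar}|g_r'(x)|\le CR^{1/2}\exp\left\{\frac23|r|^3+|r|(x-A)-\frac23R^3\right\}.
  \end{equation}
  The logarithmic derivative of the right side with respect to $x$ is
  \[
    \frac1{4R^2}+|r|-R=\frac1{4R^2}-\frac{x}{R+|r|}\le\frac1{4R^2}-\frac1{2R}<0.
  \]
  It therefore suffices to bound the right side of~\eqref{eq:majorant} at $x=A$. There $R^3=(A+r^2)R\ge AR+|r|^3$, so this side is at most $CR^{1/2}e^{-\frac23AR}$.

  Put $d:=A(R-\sqrt A)\ge0$. Then $R/\sqrt A=1+dA^{-3/2}\le e^d$, and so
  \[
    R^{1/2}e^{-\frac23AR}\le A^{1/4}e^{d/2}\,e^{-\frac23A^{3/2}-\frac23d}=\sqrt\pi\,\rho(M)\,e^{-d/6}.
  \]
  Finally, $R\le\sqrt A+|r|$ and $A\ge1$ give
  \[
    d=\frac{Ar^2}{R+\sqrt A}\ge\frac{Ar^2}{2\sqrt A+|r|}\ge\frac{r^2}{2+|r|}\ge|r|-2.\qedhere
  \]
\end{proof}

\end{document}
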